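\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newenvironment{claiminproof}{\begin{quote}\noindent\emph{Claim.}}{\end{quote}}
\newenvironment{proofinproof}{\begin{quote}\noindent\emph{Proof.}}{\hfill$\lhd$\end{quote}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\oct}{\textsc{Odd Cycle Transversal}}
\newcommand{\trh}{\textsc{Triangle Hitting}}
\newcommand{\etal}{\emph{et al.}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A $2^{O(\sqrt{k}\log k)}n^{O(1)}$ Algorithm for Odd Cycle Transversal\\ in Disk Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

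\begin{document}
\maketitle

\begin{abstract}
Given $n$ disks of arbitrary radii, we solve \oct\ on their intersection graph
in randomized time $2^{O(\sqrt{k}\log k)}n^{O(1)}$, and \trh\ in deterministic time
$2^{O(\sqrt{k})}+O(n\log n)$, where $k$ is the solution size. Up to logarithmic
factors, the best previous exponents were $k^{15/16}$ and~$k^{2/3}$.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Making a graph bipartite by removing few vertices is one of the central problems of
parameterized complexity. In \oct\ we are given an $n$-vertex graph and an
integer~$k\geq 1$, and we must find at most $k$ vertices that hit all odd cycles,
or report that there is no such set. In the related \trh\ problem only the
triangles have to be hit.

Both problems can be solved in $2^{O(k)}n^{O(1)}$ time on general
graphs~\cite{Cygan,RSV}. On planar graphs, the exponent for problems of this kind
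typically drops to roughly~$\sqrt{k}$, which is known as the \emph{square-root
phenomenon}. Here we study \emph{disk graphs}, whose vertices are closed disks in the
plane and whose edges are the intersecting pairs. They include all planar graphs and
all unit-disk graphs. Unlike the former they can contain huge cliques, and unlike
the latter they cannot be organized by a grid of one fixed resolution. Does the
square-root phenomenon survive when both difficulties are present?

For the two subclasses the answer is known. Lokshtanov, Saurabh and
Wahlstr\"om~\cite{LSW} solved \oct\ on planar graphs in randomized time
$2^{O(\sqrt{k}\log k)}n^{O(1)}$, and Bandyapadhyay~\etal~\cite{BLLSX} reached the same
bound on unit-disk graphs. The first subexponential parameterized algorithms for our two
problems on arbitrary disk graphs are due to Lokshtanov~\etal~\cite{LPSXZ22}.
Their exponents are $O(k^{27/28}\log k)$ for \oct\ and $O(k^{9/10}\log k)$ for \trh.
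An, Cho and Oh~\cite{ACO} lowered these to $\widetilde O(k^{15/16})$ and
$\widetilde O(k^{2/3})$ when the disks are given, and obtained somewhat weaker bounds
when only the graph is given. All these algorithms for \oct\ are randomized.
Later work has brought subexponential algorithms for vertex-deletion problems to
wider classes, such as pseudo-disk graphs~\cite{BBGR24}, intersection graphs of fat
objects~\cite{LPSXZ24} and induced-minor-free graphs~\cite{LPSXZ26}. To our knowledge,
the bounds of An, Cho and Oh are still the best published ones for the two problems
on disk graphs.

\subparagraph{Our results.}
We answer the question affirmatively for both problems. Our main result is a
randomized $2^{O(\sqrt{k}\log k)}n^{O(1)}$ algorithm for \oct\ on disk graphs, matching
the bounds quoted above for planar graphs and unit-disk graphs. A deterministic
version runs in $n^{O(\sqrt{k})}$ time. For \trh\ we give a deterministic algorithm
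with running time $2^{O(\sqrt{k})}+O(n\log n)$. It generalizes to hitting all cliques
of a fixed size in intersection graphs of convex fat objects in~$\mathbb{R}^d$, where it
takes $2^{O(k^{1-1/d})}+n^{O(1)}$ time.

One should not expect a smaller power of~$k$ in the plane. A 3-SAT formula of size~$N$
reduces to \textsc{Vertex Cover} on a planar graph with $O(N^2)$
vertices~\cite[Chapter~14]{Cygan}, and erecting a triangle on every edge gives an
instance of either of our problems. An exponent $O(k^{1/2-\varepsilon})$ on planar
graphs would thus solve 3-SAT in $2^{O(N^{1-2\varepsilon})}$ time.

Our algorithms share an ingredient with the shortest-path algorithm of De~Berg and
Cabello~\cite{dBC}. They deal with disks of very different sizes by grouping them into
\emph{stabbed cliques}, which are sets of disks with a common point. Breadth-first
search can treat such a clique almost as one vertex, and the contracted structure is
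sparse because it has low ply. For our problems a stabbed clique is again almost one
vertex, since a solution leaves at most two of its disks. For \trh\ we use their
contraction to shrink the input, and then form stabbed cliques along the boundaries in a
recursive subdivision. For \oct\ we consider the unknown solution: its
difference from a known solution has constant ply, and this yields a tree
decomposition whose bags can be guessed.

\subparagraph{On the model of computation.}
The input is the set of disks. As in~\cite{dBC}, we work on a real RAM that supports
the usual operations for locating a point in a grid or quadtree. Logarithms are binary.

\section{The framework}
\label{sec:framework}
Let $\D$ be a set of $n$ disks and let $G$ be its intersection graph. We identify
disks with vertices, and we write $N(U)$ for the set of disks outside $U\subseteq\D$
that have a neighbor in~$U$. The words \emph{smaller} and \emph{larger} refer to the
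order by radius, with ties broken in a fixed way. We need two standard facts.

\begin{observation}\label{obs:stab}
(i) Among any six larger neighbors of a disk, two intersect.
(ii) The disks of diameter at least~$s$ that meet a given ball of radius at most~$3s$ can
be partitioned into $O(1)$ stabbed cliques. In particular, this holds for the larger
neighbors of any disk.
\end{observation}

For (i), take two neighbors whose centers are seen from the center of the disk under an
angle of at most~$60^\circ$. For (ii), note that each of the disks contains a disk of
diameter~$s$ that meets the ball, and hence one of $O(1)$ points of a grid with
spacing~$s/2$.

Both algorithms first obtain a solution $X$ with $|X|=O(k)$, and then search for a
solution~$S$ with $|S|\leq k$. Throughout, we write
\[
F:=\D\setminus X,\qquad K:=X\setminus S,\qquad T:=S\setminus X .
\]
Neither $F$ nor $\D\setminus S$ contains a triangle. So a stabbed clique has at most
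two disks in~$F\supseteq T$ and at most two in~$K$. The rest of this section sets up
the dynamic program for \oct; the algorithm for \trh\ does not depend on it.
\medskip

Enlarge the radii by suitable tiny amounts, so that $G$ is unchanged, no two boundary
circles coincide or touch, and no three share a point. Let $\Gamma$ be the dual graph
of the arrangement of the circles. It is a connected planar graph with $O(n^2)$
vertices, which we call \emph{faces}. Each face~$q$ defines the (possibly empty)
stabbed clique $C(q)$ of the disks containing it. The cliques of adjacent faces differ
in exactly one disk, and two disks intersect iff they contain a common face.

In a rooted forest, a \emph{root path} is the path from some vertex to the root of its tree.

\begin{lemma}\label{lem:rootpaths}
If a planar graph has a rooted spanning forest with $r$ trees, then it has a tree
decomposition in which each bag is the union of $O(\sqrt{r})$ root paths.
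\end{lemma}
\begin{proof}
Fix a plane drawing, and attach a short dangling stub to every vertex. Surround each
tree by a closed curve that follows it closely. The curve crosses each stub of the tree
once, and it crosses a non-forest edge once near each endpoint that lies in the tree.
We call these crossings \emph{ports}. A port \emph{belongs} to the vertex next to which it lies.

Define a graph $\Gamma'$ on the ports by joining consecutive ports on each curve, and
joining the two ports of each non-forest edge. Erase the trees and put inside each curve
one new vertex adjacent to all its ports. This gives a planar supergraph of $\Gamma'$
with a dominating set of size~$r$. Such a graph has treewidth
$O(\sqrt{r})$~\cite{Alber}, and hence so does~$\Gamma'$.

Take a tree decomposition of $\Gamma'$ of this width, and replace each port by the root
path of the vertex it belongs to. A vertex~$v$ now occurs in the bags that contained a
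port of $v$ or of a descendant of~$v$. These ports are consecutive on their curve, so
they are connected in~$\Gamma'$, and the bags containing~$v$ form a subtree. Any bag
that contained the port on the stub of~$v$ now contains $v$ and its parent, if it has one.
Finally, the two ports of a non-forest edge shared a bag, and therefore so do its endpoints.
\end{proof}

A \emph{labeling} gives each disk one of the labels $0$, $1$ and \emph{deleted}. It is
\emph{valid} if no two intersecting disks have the same color $0$ or~$1$, and its
\emph{cost} is the number of deleted disks. Thus \oct\ asks for a valid labeling of
cost at most~$k$.

Suppose that $\D$ is partitioned into \emph{units}, each inducing a connected
subgraph of~$G$. A path $\pi$ in~$\Gamma$ \emph{meets} a disk if the disk contains a
face of~$\pi$. Let $\D(\pi)$ be the union of the units in which $\pi$ meets some disk.
This set may be very large, but we only need to be able to guess its labels.

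\begin{theorem}\label{thm:framework}
Let $\A$ be a set of partial labelings of~$\D$, called atoms. Suppose that there are a
valid labeling $\lambda$ and a rooted spanning forest of\/ $\Gamma$ such that
\begin{enumerate}[(i)]
\item the forest has at most $r$ trees, and
\item each root path can be split into at most six paths $\pi$, for each of which the
      restriction of $\lambda$ to $\D(\pi)$ is an atom.
\end{enumerate}
Then, given only $G$, $\A$ and $r$, we can find in $(|\A|+1)^{O(\sqrt{r})}n^{O(1)}$ time a
valid labeling that costs no more than~$\lambda$ and in which each disk gets its label
from some atom.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:rootpaths} to~$\Gamma$, and replace each root path~$\pi$ in a bag
by~$\D(\pi)$. The faces covered by a unit are connected in~$\Gamma$, and intersecting
disks share a face, so we obtain a tree decomposition of~$G$. Let $\beta_t$ be the
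restriction of $\lambda$ to the bag of a node~$t$. Each $\beta_t$ is the union of at most
$s=O(\sqrt{r})$ atoms.

The algorithm computes the set $\B$ of all partial labelings that are unions of at most
$s$ mutually consistent atoms, including the empty labeling. A \emph{state} is a pair
$(\beta,U)$, where $\beta\in\B$ and $U$ is a component of $G-\mathrm{dom}(\beta)$. For each
state we try to find a labeling $f(\beta,U)$ of $U$ that, together with~$\beta$, is valid
on all edges with an endpoint in~$U$.

We handle the states by increasing~$|U|$. For $(\beta,U)$ we try each $\beta'\in\B$ that
labels at least one disk of~$U$, and that labels all of $N(U)$ exactly as $\beta$ does. Every
component $U'$ of $G[U]-\mathrm{dom}(\beta')$ is then a component of
$G-\mathrm{dom}(\beta')$, with $|U'|<|U|$. If all $f(\beta',U')$ are defined, we combine
them with the restriction of $\beta'$ to~$U$. The cheapest valid combination, if there is
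one, becomes $f(\beta,U)$. The output is the union of $f(\emptyset,U)$ over the
components $U$ of~$G$. All this takes $|\B|^2n^{O(1)}$ time.

We show by induction on~$|U|$ that, for $\beta=\emptyset$ and for $\beta=\beta_t$, the
labeling $f(\beta,U)$ is defined and costs no more than $\lambda$ does on~$U$. The nodes
whose bags meet $U$ form a subtree. If $\beta=\emptyset$ then $N(U)=\emptyset$, and we let
$t'$ be any node of this subtree. If $\beta=\beta_t$, we let $t'$ be its node closest
to~$t$. Each disk of $N(U)$ occurs in the bag of~$t$ and in a bag of the subtree, so it
occurs in the bag of~$t'$. Hence $\beta'=\beta_{t'}$ is tried. In the resulting
combination, the edges within the bag of~$t'$ are labeled as in~$\lambda$, and all other
edges at~$U$ are valid by induction. The cost bound follows by summing over the
components~$U'$.
\end{proof}

\noindent\emph{Remark: relation to earlier frameworks.}
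The contraction of De~Berg and Cabello~\cite{dBC} is fixed before the search starts. It
need not have small treewidth, even if $G-X$ is a forest. To see this, run $k$ disjoint
chains of tiny disks through $k$ disjoint large disks; all cliques have size at most
three, yet $K_{k,k}$ is a minor (see e.g.~\cite{BBGR25}). We therefore let the
decomposition depend on the solution. In this we follow Marx and Pilipczuk~\cite{MP}, who
guess separators made of $O(\sqrt{k})$ shortest paths in the Voronoi diagram of a solution.
Lemma~\ref{lem:rootpaths} is a version of their separators for arbitrary forests, and the
case $r=1$ is classical~\cite{RS}. Dynamic programming over pairs of a potential bag and a
component goes back to~\cite{ACP,FV}. What is new is the forest constructed next,
along which the labels are predictable.

\section{The algorithm for Odd Cycle Transversal}
\label{sec:oct}
In this section we are given an odd cycle transversal $X$ with $|X|=k+1$ and a
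\emph{candidate set} $Y$ with $X\subseteq Y\subseteq\D$. We look for an odd cycle
transversal $S\subseteq Y$ with $|S|\leq k$. How $X$ and $Y$ are obtained is explained at
the end; on a first reading one may take $Y=\D$. Fix a proper $2$-coloring $\chi$ of~$G[F]$.

\subparagraph{Defining the units.}
We call the components of $G-Y$ \emph{blocks}. A block is a \emph{witness} for a triple
$(y,y',b)\in Y\times Y\times\{0,1\}$ if it contains a neighbor $D$ of~$y$ and a neighbor
$D'$ of~$y'$ with $\chi(D)\oplus\chi(D')=b$. For each triple that has a witness we select
one, and we discard the blocks that are never selected.

This does not change which sets $S\subseteq Y$ are solutions. Indeed, let $\lambda$ be a
proper $2$-coloring of the reduced graph minus~$S$. If $(y,y',b)$ has a witness and
$y,y'\notin S$, then the selected witness forces $\lambda(y)\oplus\lambda(y')=b$. So if we
color a discarded block such that one of its edges to $Y\setminus S$ is properly colored,
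then all of them are.

From now on $\D$, $F$, $G$ and $\Gamma$ refer to the reduced instance. The units are the
single disks of~$Y$ and the at most $2|Y|^2$ remaining blocks.

\subparagraph{Constructing the atoms.}
We use three kinds of \emph{zones}. Each zone has a set of faces that is connected in~$\Gamma$.
\begin{itemize}
\item The plane is a zone, and it has all faces.
\item Each component $H$ of $G[F]$ is a zone. It has the faces that lie in some disk of~$H$.
\item Each set $Q\subseteq Y$ of one to four disks with a common face is a zone. It has the
      faces that lie in all disks of~$Q$.
\end{itemize}
Zones with different definitions are regarded as different, even if they have the same
faces. Every component of $G[F]$ is a union of units, so there are $O(|Y|^4)$ zones. For
each zone~$Z$ we fix a tree $\tau_Z$ in~$\Gamma$ that spans exactly its faces. The choice is
arbitrary, except that for $Z=\{D\}$ of the third kind with $D\in F$ we use the following lemma.

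\begin{lemma}\label{lem:disk-tree}
For each $D\in F$ we can construct in polynomial time a spanning tree of the faces in~$D$
in which every path meets at most two disks of $F\setminus\{D\}$.
\end{lemma}
\begin{proof}
The neighbors of $D$ in $F$ are pairwise disjoint, because $F$ has no triangle. If one of
them contains~$D$, then it is the only one and any spanning tree will do.

Otherwise, let $\Omega$ be the interior of $D$ minus these neighbors. This set is
connected. Indeed, join two of its points by a segment. The boundary of a neighbor~$D'$
has a connected intersection with the interior of~$D$, so if the segment meets~$D'$ we
can reroute it just outside~$D'$, without leaving~$D$ or meeting another neighbor.

Take a spanning tree of the faces in~$\Omega$ and, for each neighbor~$D'$, a spanning tree
of the faces in the convex set $D\cap D'$. Attach each of the latter trees to the former by a
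single edge across the boundary of~$D'$. A path in the resulting tree can meet $D'$ only if
one of its two ends lies in~$D'$.
\end{proof}

Each unit contained in $F$ has two proper $2$-colorings, given by $\chi$ and $1-\chi$. A
\emph{rule} selects one of them for every such unit. We use the following $O(k)$ rules.
Rule~$0$ always selects $\chi$, and rule~$1$ always selects $1-\chi$. For $x\in X$ and
$c\in\{0,1\}$, rule $(x,c)$ selects the coloring that gives color~$c$ to the smallest
neighbor of $x$ in the unit; if there is no such neighbor, it selects~$\chi$.

Let $\A$ be the set of all partial labelings that can be obtained as follows.
\begin{enumerate}
\item Choose a zone $Z$ and a path $\pi$ in $\tau_Z$, possibly a single face. The domain
      is $\D(\pi)$.
\item Label the disks of $\D(\pi)\cap X$ as deleted, and color the other units in $\D(\pi)$
      by one of the rules.
\item Choose at most four \emph{exceptional} units in $\D(\pi)$ and relabel them. A disk
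      of~$Y$ may get any label, and a block may get either of its two colorings.
\end{enumerate}
The set $\A$ can be computed in polynomial time, and its atoms delete only disks of~$Y$.
The number of paths depends on~$n$, but we now show that the number of distinct atoms is
polynomial in~$|Y|$. The argument with a $K_5$-minor is modeled on the one for balls in planar
graphs~\cite{CEV}.

\begin{lemma}\label{lem:few-atoms}
$|\A|=|Y|^{O(1)}$.
\end{lemma}
\begin{proof}
There are $|Y|^{O(1)}$ choices for the zone, the rule and the exceptions. So it suffices to
bound the number of distinct sets $\D(\pi)$ for the paths $\pi$ of one tree~$\tau_Z$.
\begin{claiminproof}
Let $R_1,\ldots,R_M$ be pairwise disjoint connected vertex sets in~$\Gamma$. The paths $\pi$
in $\tau_Z$ have only $O((M+1)^8)$ distinct \emph{traces} $\{i:\pi\cap R_i\neq\emptyset\}$.
\end{claiminproof}
\begin{proofinproof}
Root $\tau_Z$ anywhere, and call a path \emph{monotone} if it joins a vertex to one of its
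ancestors. Here a vertex counts as its own ancestor. Every path is the union of two monotone
paths. By the Sauer--Shelah lemma~\cite{Sauer}, it is therefore enough to show that the traces
of monotone paths shatter no set of five indices.

Suppose they shatter $\{1,\ldots,5\}$, and put $R:=R_1\cup\cdots\cup R_5$. For $i\leq 5$, let
$R'_i$ consist of $R_i$ and the vertices of $\tau_Z$ whose nearest ancestor in~$R$ lies
in~$R_i$. These five sets are connected and pairwise disjoint. For $i\neq j$, some monotone
path meets $R_i$ and $R_j$ but no other part of~$R$. It has a subpath with upper end in~$R_i$,
say, with lower end in~$R_j$, and with no inner vertex in~$R$. The lowest edge of this subpath
joins $R'_i$ to~$R'_j$. Hence $\Gamma$ has a $K_5$-minor, contradicting planarity.
\end{proofinproof}
Apply the claim twice: to the sets of faces covered by the blocks, and to the sets of
faces inside the $O(|Y|^2)$ two-dimensional cells of the arrangement of~$Y$ alone. The first
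trace determines which blocks a path meets, and the second determines which disks of $Y$ it meets.
\end{proof}

\subparagraph{Constructing the forest.}
We now verify the conditions of Theorem~\ref{thm:framework}. The forest depends on the
solution and is used only in the analysis.

\begin{lemma}\label{lem:forest}
Let $S\subseteq Y$ be an odd cycle transversal with $|S|\leq k$. Then there are a valid
labeling $\lambda$ that deletes exactly~$S$ and a rooted spanning forest of\/ $\Gamma$ that
satisfy the conditions of Theorem~\ref{thm:framework} with $r=O(k)$.
\end{lemma}
\begin{proof}
Let $P:=K\cup T$, so that $P\subseteq Y$ and $|P|\leq 2k+1$. For a face~$q$, let
$P(q):=C(q)\cap P$. Since $C(q)$ is a stabbed clique, $|P(q)|\leq 4$. By
Observation~\ref{obs:stab}(ii), each disk has $O(1)$ larger neighbors in~$P$. A non-empty set
$P(q)$ consists of a disk of~$P$ and some of its larger neighbors, so there are only $O(k)$
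distinct sets~$P(q)$.

Call a component $H$ of $G[F]$ \emph{active} if it has a face $q$ with $P(q)\neq\emptyset$.
An inactive component contains no disk of~$T$ and intersects no disk of~$K$, so it is a
component of~$G-S$. We may thus choose $\lambda$ to agree with $\chi$ on all inactive components.

We assign a zone $Z(q)$ and a \emph{rank} to each face~$q$.
\begin{itemize}
\item If $P(q)\neq\emptyset$, then $Z(q):=P(q)$, a zone of the third kind, and the rank is $1+|P(q)|$.
\item If $P(q)=\emptyset$ and $q$ is a face of an active component~$H$, then $Z(q):=H$ and the
      rank is~$1$. (The component is unique, because different components share no face.)
\item Otherwise $Z(q)$ is the plane and the rank is~$0$.
\end{itemize}
In each zone we pick one face as its \emph{target}. In an active component we pick a face~$q$
with $P(q)\neq\emptyset$, and in the other zones we pick any face. A face $q$ is a root if it is
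the target of~$Z(q)$. Otherwise its parent is the next face on the path in $\tau_{Z(q)}$ from
$q$ to that target.

\begin{claiminproof}
This defines a forest with $O(k)$ trees. Each root path splits into at most six \emph{legs},
where a leg is a path in some tree $\tau_Z$ all of whose faces are assigned to~$Z$.
\end{claiminproof}
\begin{proofinproof}
Let $q'$ be the parent of~$q$. Then either $Z(q')=Z(q)$, or $q'$ has larger rank than~$q$.
For rank~$0$ this is immediate. For rank~$1$ it holds because $q'$ is a face of the same
active component, and for larger ranks it holds because $P(q')\supseteq P(q)$. While the
zone stays the same, the distance to its target in $\tau_{Z(q)}$ decreases. So there are no
cycles, and a root path has at most one leg for each of the ranks $0,\ldots,5$.

There is at most one root of rank~$0$. There is none of rank~$1$, since the target of an
active component has rank at least~$2$. Finally, there is at most one root for each of the
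$O(k)$ non-empty sets~$P(q)$.
\end{proofinproof}

It remains to show that for each leg~$\pi$, the restriction of $\lambda$ to $\D(\pi)$ is an atom.
All faces $q$ of $\pi$ have the same set $Q:=P(q)$, and $\pi$ meets no disk of
$P\setminus Q$. Hence, outside~$Q$, all disks of $\D(\pi)\cap X$ are deleted and all other units
in $\D(\pi)$ are properly $2$-colored. We declare the disks of~$Q$ exceptional and distinguish
four cases.
\begin{itemize}
\item \emph{The rank is $0$.} All units of $\D(\pi)$ within $F$ lie in inactive components,
      so rule~$0$ gives their colors.
\item \emph{The rank is $1$.} Every face of $\pi$ lies in a disk of~$F$. The cliques of two
      consecutive faces are nested, so these faces lie in a common disk of~$F$. The disks
      of $F$ met by $\pi$ therefore induce a connected subgraph of~$G-S$, and
      $\lambda\oplus\chi$ is constant on them. It is also constant on each block, so
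      rule~$0$ or rule~$1$ gives all colors.
\item \emph{$Q$ contains a disk $x\in K$.} Then $\pi$ runs inside~$x$, so each remaining unit
      of $\D(\pi)$ within $F$ contains a neighbor of~$x$. All these neighbors have color
      $1-\lambda(x)$, so rule $(x,1-\lambda(x))$ gives all colors.
\item \emph{$\emptyset\neq Q\subseteq T$.} If $|Q|=2$, then $\pi$ meets no further disk of~$F$,
      as $F$ has no triangle. If $|Q|=1$, then $\pi$ meets at most two further disks of~$F$, by
      Lemma~\ref{lem:disk-tree}. We declare their units exceptional as well, and use any rule.
\end{itemize}
In each case there are at most four exceptional units.
\end{proof}

Lemmas~\ref{lem:few-atoms} and~\ref{lem:forest} and Theorem~\ref{thm:framework} give the following.

\begin{proposition}\label{prop:compress}
Given $X$ and $Y$ as above, we can find an odd cycle transversal $S\subseteq Y$ with
$|S|\leq k$, or determine that there is none, in $|Y|^{O(\sqrt{k})}n^{O(1)}$ time.
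\end{proposition}

\subparagraph{Putting it all together.}
We obtain $X$ by iterative compression~\cite{RSV}. Insert the disks one at a time, maintaining
a solution of size at most~$k$. Each new disk is added to the solution. If the size becomes
$k+1$, we call this set $X$ and apply Proposition~\ref{prop:compress}. If the disks inserted
so far have no solution of size at most~$k$, then neither does the whole input.

Taking all current disks as $Y$ gives a deterministic algorithm. A small candidate set is
provided by the following consequence of the cut-covering theorem of Kratsch and Wahlstr\"om.
Such candidate sets also underlie the algorithms for planar and unit-disk graphs~\cite{LSW,BLLSX}.

\begin{lemma}[\cite{KW}]\label{lem:KW}
Given a graph and an odd cycle transversal~$X$, one can compute in randomized polynomial time
a vertex set $Y\supseteq X$ of size $|X|^{O(1)}$ that, with probability at least~$1/2$, contains
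a minimum odd cycle transversal.
\end{lemma}

We repeat each compression step $O(\log n)$ times with independent sets~$Y$, so that all steps
succeed with probability at least $1-1/n$. This proves our main theorem.

\begin{theorem}\label{thm:oct}
\oct\ on the intersection graph of $n$ given disks can be solved deterministically in
$n^{O(\sqrt{k})}$ time, and by a randomized algorithm in $2^{O(\sqrt{k}\log k)}n^{O(1)}$ time.
The randomized algorithm returns only correct solutions, and if a solution exists then it finds
one with probability at least $1-1/n$.
\end{theorem}

\section{The algorithm for Triangle Hitting}
\label{sec:triangles}
For \trh\ we can avoid the logarithm in the exponent. We first reduce the number of disks to
$k^{O(1)}$. We then separate them recursively by circles, and show that $O(\sqrt{k})$ bits
suffice to describe which disks on a good circle are deleted. We may assume that $k\leq n$.

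\subparagraph{Shrinking the input.}
De~Berg and Cabello~\cite{dBC} compute in $O(n\log n)$ time a partition of $\D$ into stabbed
cliques, together with all pairs of cliques that are joined by an edge of~$G$. There are
$O(n\log n)$ such pairs. This \emph{clique-based contraction} lets us isolate the dense part
of the input.

\begin{lemma}\label{lem:kernel}
In $O(n\log n)+k^{O(1)}$ time we can either conclude that there is no solution, or compute sets
$X\subseteq\D'\subseteq\D$ with $|X|\leq 6k$ and $|\D'|=k^{O(1)}$ such that $X$ hits all triangles
of~$G$, and so does every set of at most $k$ disks that hits all triangles of~$G[\D']$.
\end{lemma}
\begin{proof}
Compute the contraction. A solution contains at least a third of every clique of size at least
three. So either these cliques have at most $3k$ disks in total, and we move them to~$X$, or there
is no solution. The other cliques have at most two disks each. Hence the contraction gives us all
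edges between the remaining disks in $O(n\log n)$ time.

Go through the remaining disks from small to large, ignoring disks once they are in~$X$. For each
disk, inspect six of its larger neighbors, or all if there are fewer. If two of them intersect, move
the resulting triangle to~$X$. If this happens more than $k$ times, there is no solution. Otherwise
$|X|\leq 6k$, and by Observation~\ref{obs:stab}(i) the graph $G[F]$ has no triangle and at most $5n$ edges.

Map the disk with center $(a,b)$ and radius $\rho$ to $(a,b,\rho,a^2+b^2-\rho^2)\in\mathbb{R}^4$.
Intersecting a fixed disk of~$X$ is a linear inequality in these coordinates. The \emph{type} of a
disk of~$F$ is the cell containing its image in the arrangement of these $|X|$ hyperplanes. There
are $k^{O(1)}$ types, and after $k^{O(1)}$ preprocessing a type can be found in $O(\log (k+1))$
time~\cite{Chazelle}. Disks of the same type have the same neighbors in~$X$.

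For each type, select $k+1$ disks, or all if there are fewer. For each pair of (possibly equal) types,
compute a maximal matching among the edges of $G[F]$ between them. If it has more than $k$ edges,
select $k+1$ of them. Otherwise select, at each matched disk, $k+1$ incident edges of this pair of
types, or all if there are fewer. In both cases, any set of at most $k$ disks that covers the selected
edges covers all edges of this pair of types. Let $\D'$ consist of~$X$, the selected disks and the
endpoints of the selected edges.

Suppose $S$ hits all triangles of $G[\D']$ and $|S|\leq k$, and let $\Delta$ be a triangle that avoids~$S$.
It has one or two disks in~$F$. If it has one, then this disk was not selected, and $S$ must contain
the $k+1$ selected disks of its type, which is impossible. If it has two, then its third disk forms a
triangle with each selected edge of their pair of types. So $S$ covers these edges, and hence also the
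edge of $\Delta$ in~$F$, a contradiction.
\end{proof}

From now on we replace $\D$ by $\D'$, so that $n=k^{O(1)}$.

\subparagraph{Finding the cliques.}
Let $U\subseteq\D$ and let $\gamma$ be a circle. We call a disk of~$U$ \emph{crossing} if it
intersects~$\gamma$. We call it \emph{relevant} if it is crossing, or if it is a larger neighbor of a
crossing disk from~$F$. The next lemma adapts the clique-based separator of
De~Berg~\etal~\cite{dBBKMZ}, which builds on Smith and Wormald~\cite{SW}. The differences are that the
set to be split is unknown, and that the cliques must cover all relevant disks.

\begin{lemma}\label{lem:circle}
Let $\delta:=1/37$. Given $U$, we can compute in polynomial time a set of circles~$\gamma$, each with a
partition $\C(\gamma)$ of its relevant disks into stabbed cliques, with the following property. For every
$W'\subseteq U$ of size $m>1/\delta$, one of the circles satisfies:
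\begin{enumerate}[(i)]
\item at most $(1-\delta)m$ disks of $W'$ lie strictly on either side of $\gamma$, and
\item $\sum_{C\in\C(\gamma)}\log(1+|C\cap W'|)=O(\sqrt{m})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Pick distinct reference points, one in each disk of~$U$. For each ordered pair $o,o'$ of distinct
reference points, scale so that $|oo'|=1$, and take the circles with center~$o$ and radius $1+i/\mu$,
for all integers $1\leq i\leq\mu\leq n$. Let $B_\rho$ be the ball of radius $\rho$ around~$o$.

Call a disk \emph{big} if its diameter is at least~$1$. A big relevant disk either meets~$B_3$, or is a
larger neighbor of a big disk of~$F$ that meets~$B_3$. By Observation~\ref{obs:stab}(ii), the big disks
meeting $B_3$ form $O(1)$ stabbed cliques, so only $O(1)$ of them are in~$F$. A second application of the
observation partitions all big relevant disks into $O(1)$ stabbed cliques.

Any other disk has its diameter in $[2^{-j},2^{1-j})$ for some \emph{level} $j\geq 1$. It contains a point
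of the grid with spacing $2^{-j-1}$, and we fix one such point as its \emph{anchor}, independently of $i$
and~$\mu$. The relevant disks with the same level and anchor form one clique. This completes $\C(\gamma)$.

Now consider $W'$, and count only its reference points. Choose $o,o'$ among them, at minimum distance, such
that the ball around $o$ through $o'$ contains at least $\delta m$ points. Then any set of diameter less
than~$1$ contains fewer than $\delta m$ points. Since $B_2$ is covered by 36 squares of side~$2/3$, it
contains at most $36\delta m=(1-\delta)m$ points. Hence all circles for $o,o'$ satisfy~(i).

Let $\mu:=\lceil\sqrt{m}\rceil$. We show that the sums in~(ii) for the $\mu$ corresponding circles add up
to~$O(m)$, which implies the lemma. The big disks contribute $O(\mu\log m)=O(m)$. The anchor of a relevant
disk of level~$j$ is within distance $2^{2-j}$ of the circle. So it lies in~$B_4$, and it matters for only
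$O(1+\mu 2^{-j})$ circles. Let $w_j:=\sum_a\log(1+m_a)$, where $a$ ranges over the $O(4^j)$ grid points of
level~$j$ in~$B_4$, and $m_a$ counts the disks of $W'$ with level~$j$ and anchor~$a$. Then
$\sum_j w_j\leq m$, and $w_j=O(4^j\log(1+m/4^j))$ by concavity. The total contribution of all levels is
\[
\sum_j O(1+\mu 2^{-j})\,w_j
 \;=\; O(m)+\sum_{j:\,2^j<\mu}O\big(\mu 2^{j}\log(1+\mu^2/4^j)\big)\;=\;O(m),
\]
where the last step uses $\log(1+\mu^2/4^j)=O(\sqrt{\mu/2^j})$.
\end{proof}

\subparagraph{Guessing the solution along a circle.}
For a disk $D$, let $N^+(D)$ be the set of its larger neighbors in~$F$; for a set of disks we take the
union. Observation~\ref{obs:stab}(ii) gives $|N^+(D)|=O(1)$.

The recursive procedure below marks disks as \emph{deleted} or \emph{kept}. When it is called, the disks
of~$U$ are unmarked and those of $N(U)$ are marked. A subset of $U$ is \emph{feasible} if, together with the
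disks marked deleted at that moment, it hits all triangles that meet~$U$. Guesses are answered from a
string of bits, and a branch is abandoned if its string runs out. Marks are local to a branch, and $c$ is a
sufficiently large constant.

\medskip
\noindent\textbf{Algorithm} \emph{Hit-Triangles}$(U,m)$
\begin{enumerate}
\item Take all subsets of $U$ of size at most $1/\delta$ as candidates.
\item If $m>1/\delta$, do the following for each circle $\gamma$ from Lemma~\ref{lem:circle} and each string
      of $\lceil c\sqrt{m}\rceil$ bits.
      \begin{enumerate}[(a)]
      \item For each $C\in\C(\gamma)$, guess at most two disks of $C\cap X$ to be marked kept, and mark the
            rest of $C\cap X$ deleted.
      \item Guess the mark of each crossing disk in $N^+(X)$.
      \item While some unmarked crossing disk $D$ lies in a triangle with no disk marked deleted, guess the
            marks of $D$ and of the unmarked disks in $N^+(D)$.
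      \item Mark all remaining crossing disks kept.
      \item Recurse, with parameter $(1-\delta)m$, on the unmarked disks of $U$ inside~$\gamma$, and separately
            on those outside~$\gamma$. If both calls return a set, take as a candidate their union with the
            disks marked deleted in (a)--(c).
      \end{enumerate}
\item Return a smallest feasible candidate, if there is one.
\end{enumerate}

\begin{lemma}\label{lem:hit}
Let $S$ be a minimum triangle-hitting set, and let $W:=X\cup S\cup N^+(X\cup S)$. If the marks agree with~$S$
and $|W\cap U|\leq m$, then Hit-Triangles$(U,m)$ returns a feasible set of size at most $|S\cap U|$.
\end{lemma}
\begin{proof}
We use induction over the recursion. Let $W':=W\cap U$. If $|W'|\leq 1/\delta$, then $S\cap U$ is a candidate
in Step~1. Otherwise, consider the circle that Lemma~\ref{lem:circle} provides for~$W'$, and answer all guesses
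according to~$S$.
\begin{claiminproof}
Steps (a)--(c) use $O(\sqrt{m})$ bits.
\end{claiminproof}
\begin{proofinproof}
Step~(a) uses $O(\log(1+|C\cap X|))$ bits for a clique~$C$, which sums to $O(\sqrt{m})$ because
$X\cap U\subseteq W'$. Each clique has at most two disks in~$F$, so there are $O(\sqrt{m})$ relevant disks in
$W'\cap F$. Step~(b) uses one bit for some of these disks. An iteration of Step~(c) uses $O(1)$ bits, so it
suffices to show that it marks a new relevant disk of $W'\cap F$.

Let $D$ be the disk and $\Delta$ the triangle of this iteration. As $D$ was not marked in (a) or~(b), we have
$D\in F\setminus N^+(X)$. Every disk of $\Delta\cap X$ is therefore larger than~$D$. Such a disk is relevant or
lies in~$N(U)$, so it is already marked. Since $\Delta$ has no disk marked deleted, $S$ hits $\Delta$ in an unmarked
disk $D'$, and $D'\in F\cap U$. If $D'=D$ or $D'$ is smaller than~$D$, then $D\in S\cup N^+(S)$, and $D$ is the
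required disk. Otherwise $D'\in N^+(D)\cap S$, and $D'$ is the required disk.
\end{proofinproof}
Step~(d) also agrees with~$S$. Indeed, by minimality each $D\in S$ lies in a triangle that contains no other disk
of~$S$, so Step~(c) cannot end while a crossing disk of $S$ is unmarked.

No disk inside $\gamma$ intersects a disk outside~$\gamma$, so in both recursive calls all neighbors of the given
set are marked. By Lemma~\ref{lem:circle}(i), the induction hypothesis applies to both calls. The resulting candidate
thus has size at most $|S\cap U|$. It is feasible, because a triangle that meets~$U$ either meets one of the two sets
on which we recurse, or is completely marked in agreement with~$S$.
\end{proof}

If a solution of size at most $k$ exists, then $|W|=O(k)$. So we call \emph{Hit-Triangles}$(\D,m_0)$ for a suitable
$m_0=O(k)$, and check whether it returns a set of size at most~$k$. The recursion has depth $O(\log k)$, and a call
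with parameter~$m$ has $2^{O(\sqrt{m})}n^{O(1)}$ branches. The parameters decrease geometrically and $n=k^{O(1)}$, so
the total time is $2^{O(\sqrt{k}+\log^2 k)}=2^{O(\sqrt{k})}$. With Lemma~\ref{lem:kernel} we obtain our second result.

\begin{theorem}\label{thm:th}
\trh\ on the intersection graph of $n$ given disks can be solved deterministically in $2^{O(\sqrt{k})}+O(n\log n)$
time and polynomial space.
\end{theorem}

\section{Extension to fat objects}
\label{sec:fat}
The algorithm of Section~\ref{sec:triangles} does not use planarity. Fix $d\geq 2$, $h\geq 2$ and $\alpha>0$. Let $\D$
be a set of compact convex objects of constant complexity in~$\mathbb{R}^d$ that are \emph{fat}, meaning that an object
of diameter~$s$ contains a ball of radius~$\alpha s$. We order the objects by diameter, and we want to hit all cliques
of size~$h$. Three things change.

\subparagraph{Shrinking the input.}
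We list all $h$-cliques in $n^{O(1)}$ time. The sunflower lemma yields a subfamily of $O(k^h)$ of them that has the same
hitting sets of size at most~$k$~\cite[Chapter~2]{Cygan}, and we keep only the objects that occur in it. For $X$ we take
the union of a maximal family of disjoint $h$-cliques. Then $|X|\leq hk$, or there is no solution.

\subparagraph{Stabbed cliques.}
Observation~\ref{obs:stab}(ii) still holds. Shrink an object to diameter~$s$ towards one of its points in the given ball.
By convexity and fatness, the object contains a nearby ball of radius~$\alpha s$, and hence one of $O(1)$ points of a grid
with spacing $\alpha s/\sqrt{d}$. A stabbed clique now has at most $h-1$ objects in~$F$ and at most $h-1$ objects
outside~$S$. With $h-1$ in place of two and $h$-cliques in place of triangles, the procedure and the proof of
Lemma~\ref{lem:hit} are otherwise the same, except that the number of bits is the bound in Lemma~\ref{lem:circle}(ii).

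\subparagraph{The separator.}
In Lemma~\ref{lem:circle} we use spheres, grids with spacing $\alpha 2^{-j}/\sqrt{d}$, and $\mu:=\lceil m^{1/d}\rceil$.
We put $\delta:=1/(c_d+1)$, where $c_d$ sets of diameter less than~$1$ cover~$B_2$. Level~$j$ now has $O(2^{jd})$ anchors,
so the sum over all $\mu$ spheres is
\[
O(m)+\sum_{j:\,2^j<\mu}O\big(\mu 2^{j(d-1)}\log(1+\mu^d/2^{jd})\big)=O(m).
\]
The bound in~(ii) thus becomes $O(m^{1-1/d})$, and we get the following theorem.

\begin{theorem}\label{thm:fat}
Fix $d,h\geq 2$. Given $n$ convex fat objects of constant complexity in~$\mathbb{R}^d$, we can find at most $k$ objects that
hit all $h$-cliques of their intersection graph, or determine that this is impossible, deterministically in
$2^{O(k^{1-1/d})}+n^{O(1)}$ time.
\end{theorem}

\section{Concluding remarks}
\label{sec:conclusions}
We have shown that the square-root phenomenon holds for \oct\ and \trh\ on disk graphs with arbitrary radii.

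Several questions remain. For \oct\ we pay $O(\log k)$ bits per atom, and we do not know whether $2^{O(\sqrt{k})}n^{O(1)}$ time
is possible. Randomness enters only through Lemma~\ref{lem:KW}, so a deterministic construction of a small candidate set for disk
graphs would remove it. Finally, our algorithms need the disks, and it would be interesting to reach the same bounds when only the
graph is given.

\begin{thebibliography}{99}

\bibitem{Alber}
J.~Alber, H.~L. Bodlaender, H.~Fernau, T.~Kloks, and R.~Niedermeier.
Fixed parameter algorithms for Dominating Set and related problems on planar graphs.
\emph{Algorithmica}, 33(4), 2002.

\bibitem{ACO}
S.~An, K.~Cho, and E.~Oh.
Faster algorithms for cycle hitting problems on disk graphs.
In \emph{Proc. WADS}, 2023. arXiv:2311.03665.

\bibitem{ACP}
S.~Arnborg, D.~G. Corneil, and A.~Proskurowski.
Complexity of finding embeddings in a $k$-tree.
\emph{SIAM J. Algebraic Discrete Methods}, 8(2), 1987.

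\bibitem{BLLSX}
S.~Bandyapadhyay, W.~Lochet, D.~Lokshtanov, S.~Saurabh, and J.~Xue.
True contraction decomposition and almost ETH-tight bipartization for unit-disk graphs.
In \emph{Proc. SoCG}, 2022.

\bibitem{BBGR24}
G.~Berthe, M.~Bougeret, D.~Gon\c{c}alves, and J.-F. Raymond.
Feedback Vertex Set for pseudo-disk graphs in subexponential FPT time.
arXiv:2410.23878, 2024.

\bibitem{BBGR25}
G.~Berthe, M.~Bougeret, D.~Gon\c{c}alves, and J.-F. Raymond.
Pushing the frontiers of subexponential FPT time for Feedback Vertex Set.
In \emph{Proc. ICALP}, 2025. arXiv:2504.17708.

\bibitem{Chazelle}
B.~Chazelle.
Cutting hyperplanes for divide-and-conquer.
\emph{Discrete Comput. Geom.}, 9, 1993.

\bibitem{CEV}
V.~Chepoi, B.~Estellon, and Y.~Vax\`es.
Covering planar graphs with a fixed number of balls.
\emph{Discrete Comput. Geom.}, 37(2), 2007.

\bibitem{Cygan}
M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
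\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{dBBKMZ}
M.~de Berg, H.~L. Bodlaender, S.~Kisfaludi-Bak, D.~Marx, and T.~C. van der Zanden.
A framework for Exponential-Time-Hypothesis--tight algorithms and lower bounds in geometric intersection graphs.
\emph{SIAM J. Comput.}, 49(6), 2020.

\bibitem{dBC}
M.~de Berg and S.~Cabello.
An $O(n\log n)$ algorithm for single-source shortest paths in disk graphs.
arXiv:2506.07571, 2025.

\bibitem{FV}
F.~V. Fomin and Y.~Villanger.
Finding induced subgraphs via minimal triangulations.
In \emph{Proc. STACS}, 2010.

\bibitem{KW}
S.~Kratsch and M.~Wahlstr\"om.
Representative sets and irrelevant vertices: New tools for kernelization.
\emph{J. ACM}, 67(3), 2020.

\bibitem{LPSXZ22}
D.~Lokshtanov, F.~Panolan, S.~Saurabh, J.~Xue, and M.~Zehavi.
Subexponential parameterized algorithms on disk graphs.
In \emph{Proc. SODA}, 2022.

\bibitem{LPSXZ24}
D.~Lokshtanov, F.~Panolan, S.~Saurabh, J.~Xue, and M.~Zehavi.
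Subexponential parameterized algorithms for hitting subgraphs.
arXiv:2409.04786, 2024.

\bibitem{LPSXZ26}
D.~Lokshtanov, F.~Panolan, S.~Saurabh, J.~Xue, and M.~Zehavi.
Vertex deletion on $H$-induced-minor-free graphs: Subexponential FPT algorithms and approximation schemes.
arXiv:2611.09071, 2026.

\bibitem{LSW}
D.~Lokshtanov, S.~Saurabh, and M.~Wahlstr\"om.
Subexponential parameterized odd cycle transversal on planar graphs.
In \emph{Proc. FSTTCS}, 2012.

\bibitem{MP}
D.~Marx and M.~Pilipczuk.
Optimal parameterized algorithms for planar facility location problems using Voronoi diagrams.
\emph{ACM Trans. Algorithms}, 18(2), 2022.

\bibitem{RSV}
B.~Reed, K.~Smith, and A.~Vetta.
Finding odd cycle transversals.
\emph{Oper. Res. Lett.}, 32(4), 2004.

\bibitem{RS}
N.~Robertson and P.~D. Seymour.
Graph minors. III. Planar tree-width.
\emph{J. Combin. Theory Ser. B}, 36(1), 1984.

\bibitem{Sauer}
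N.~Sauer.
On the density of families of sets.
\emph{J. Combin. Theory Ser. A}, 13(1), 1972.

\bibitem{SW}
W.~D. Smith and N.~C. Wormald.
Geometric separator theorems and applications.
In \emph{Proc. FOCS}, 1998.

\end{thebibliography}
\end{document}
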